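\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Spectral Theory of Lanczos Recurrences\\ with Rounding Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lanczos and block Lanczos methods in floating point arithmetic, where the computed vectors lose orthogonality and the exact theory does not apply. By adding hidden variables we show that $k$ steps for a symmetric matrix $A$, with local errors of size $\eta$, are exactly $k$ error-free steps for a matrix within distance $(2k+\sqrt{k})\eta$ of a direct sum of copies of $A$. This (i) determines the size of the eigenvalue intervals in Greenbaum's model of finite precision Lanczos, since the bound is optimal including the constant $2$; (ii) establishes that model for the block method when consecutive blocks are kept orthogonal. Without this precaution the model can fail. We also apply the construction to the conjugate gradient method.
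\end{abstract}
\tableofcontents

\section{Introduction}

This paper is about what the Lanczos method computes when its arithmetic is inexact. The setting is as follows. Let $A$ be a real symmetric matrix acting in $H_0=\mathbb{R}^n$. We write $\dagger$ for the adjoint and $\|\cdot\|$ for the Euclidean and operator norms. A \emph{Lanczos recurrence of length $k$} consists of real $n\times d_j$ matrices $V_1,\dots,V_{k+1}$, each with orthonormal columns, such that
\begin{equation}
AV_j=V_{j-1}B_{j-1}^{\dagger}+V_jM_j+V_{j+1}B_j+F_j,\qquad M_j=M_j^{\dagger},\quad 1\le j\le k. \label{rec}
\end{equation}
All matrices here are real, and terms with index $0$ are absent. The output is the block tridiagonal matrix
\begin{equation}
T_k=\begin{bmatrix}
M_1&B_1^{\dagger}&&\\
B_1&M_2&\ddots&\\
&\ddots&\ddots&B_{k-1}^{\dagger}\\
&&B_{k-1}&M_k
\end{bmatrix},
\end{equation}
whose eigenvalues are the \emph{Ritz values}. In the \emph{single-vector} case, $d_j=1$, we write $v_j$ and $\beta_j$ for $V_j$ and $B_j$.

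We call the recurrence \emph{conservative} if every $F_j$ vanishes and the blocks $V_j$ are mutually orthogonal. The map $x\mapsto\sum_jV_jx_j$ then preserves the norm, and $T_k$ is a compression of $A$. This is the situation in exact arithmetic. On a computer, distant blocks soon cease to be even approximately orthogonal. What remains small is the \emph{local defect}
\begin{equation}
\eta=\max_{1\le j\le k}\Big(\|F_j\|+2\|V_j^{\dagger}V_{j+1}B_j\|+2\|B_{j-1}V_{j-1}^{\dagger}V_j\|\Big). \label{defect}
\end{equation}
For a single vector, Paige showed that $\eta=O(\epsilon\|A\|)$, where $\epsilon$ is the working accuracy \cite{P76}. He deduced that the Ritz values leave the convex hull of $\spec A$ by at most $O(k^{5/2}\epsilon\|A\|)$ \cite{P80}.

The standard explanation of why the method still works is due to Greenbaum \cite{G89}. She proved, for a single vector, that the computed $T_k$ is the exact output for a larger matrix whose eigenvalues lie in small intervals around those of $A$. Two questions arise from this model.

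The first is \emph{how large the intervals have to be}. The radius proved in \cite{G89} is a polynomial factor times $\epsilon^{1/4}\|A\|$. Computations are reproduced well by intervals whose width is a modest multiple of $\epsilon\|A\|$ \cite{GS}, and the proved bound has long been regarded as a large overestimate, see \cite{G97,MS}. Paige later obtained a perturbation linear in $\epsilon$ \cite{P10}. However, the matrix he perturbs is $T_k\oplus A$, which contains the computed output, so the result does not by itself place the spectrum near that of $A$.

The second question is \emph{whether the model holds for the block method}. \v{S}imonov\'a and Tich\'y \cite{ST} carried Greenbaum's construction over to blocks under sufficient conditions, and left open whether those conditions can always be met.

Our main result, Theorem \ref{tMain}, addresses both questions. \emph{Every recurrence (\ref{rec}) has a conservative extension with the same coefficients $M_j$, $B_j$ and the same starting block, for a matrix}
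\begin{equation}
\hat A=(A\oplus\dots\oplus A)+E,\qquad E=E^{\dagger},\qquad \|E\|\le(2k-2+\sqrt{k})\,\eta. \label{main}
\end{equation}
A $2\times2$ example shows that no model of Greenbaum's kind can have radius below $(2k-O(\sqrt k))\eta$. So \emph{the optimal radius is $(2+o(1))k\eta$}. In particular Paige's factor $k^{5/2}$ can be replaced by $k$, and by nothing of smaller order.

The bound (\ref{main}) involves neither the block size nor the conditioning of the $B_j$. It gives radius $O(k\epsilon\|A\|)$ for a block method that orthogonalizes each block against its predecessor. For the plain block method an additional factor, the largest condition number of the $B_j$, appears. We show that this factor cannot be dropped.

A recent note of Chen \cite{Chen}, which we cite from memory, simplifies the proofs of Paige and Greenbaum and leaves the polynomial factors in $k$ unspecified. As regards the dependence on $\epsilon$ it may overlap with the single-vector case of (\ref{main}). The sharp radius and the block results are, to our knowledge, new.

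The viewpoint of conservative extension comes from Figotin and Schenker \cite{FS}. They showed that a linear system obeying a power dissipation condition is the visible part of a conservative one, whose hidden variables are built from the spectral density of the admittance. Our extension can be written in this form, for a dissipative system formed from the Gram matrix of the computed vectors. Its hidden variables form a direct sum of copies of $H_0$, on which $A$ acts without any change of spectrum.

Section 2 introduces the hidden variables. Section 3 states the extension theorem, its optimality and its spectral consequences, and Section 4 summarizes the construction. Section 5 treats three algorithms in floating point arithmetic, and Section 6 contains the two lower bounds. The proofs of the extension theorem and its corollaries are in Section 7. Two classical tools are proved in the Appendix.

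\section{Modelling loss of orthogonality by hidden variables}

In this section we use only the fact that each $V_j$ has orthonormal columns. The matrix $A$ enters at the very end.

\subsection{The Gram matrix as friction}

Put $\mathcal V=[V_1,\dots,V_k]$ and write $\mathcal V^{\dagger}\mathcal V=I+U+U^{\dagger}$ with $U$ strictly block upper triangular. Consider the auxiliary evolution equation
\begin{equation}
\partial_tx=-ax+f,\qquad a=\tfrac12I+U .
\end{equation}
Since $a+a^{\dagger}=\mathcal V^{\dagger}\mathcal V\ge0$, it satisfies the power dissipation condition of \cite{FS}. With $\Re X=(X+X^{\dagger})/2$, its admittance $\mathfrak A(\sigma)=(a-\mathrm i\sigma)^{-1}$ has the spectral density
\begin{equation}
\frac1\pi\Re\mathfrak A(\sigma)=\frac1{2\pi}\big[\mathcal V\mathfrak A(\sigma)\big]^{\dagger}\big[\mathcal V\mathfrak A(\sigma)\big],\qquad\sigma\in\mathbb R. \label{dens}
\end{equation}
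In the scheme of \cite[Section 4]{FS} the extended states are square integrable functions of the frequency $\sigma$. The original states are embedded among them by a square root of the density. We take the root displayed in (\ref{dens}), because \emph{its values lie in the space on which $A$ acts}.

It is convenient to move the frequency to the unit circle by $\frac12-\mathrm i\sigma=(1-z)^{-1}$, $z=e^{\mathrm i\phi}$. Then $d\sigma=|1-z|^{-2}d\phi$, and the embedding becomes
\begin{equation}
\mathcal W(z)=\mathcal V\big(I+(1-z)U\big)^{-1}. \label{Wres}
\end{equation}
This is a polynomial in $z$, since $U$ is nilpotent.

\subsection{Product form of the extended vectors}

Let $P_j=V_jV_j^{\dagger}$, and define
\begin{equation}
\Phi_j(z)=I+(z-1)P_j,\qquad\Theta_j=\Phi_1\cdots\Phi_j,\qquad W_j(z)=\Theta_{j-1}(z)V_j, \label{Wj}
\end{equation}
with $\Theta_0=I$. For $|z|=1$ the matrices $\Phi_j$ and $\Theta_j$ are unitary.

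\begin{proposition}\label{pW}
The $W_j$, $1\le j\le k+1$, are polynomials of degree at most $j-1$ with real coefficients. They satisfy $W_1=V_1$, $W_j(1)=V_j$, and
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}W_i(e^{\mathrm i\phi})^{\dagger}W_j(e^{\mathrm i\phi})\,d\phi=\begin{cases}I,&i=j,\\0,&i\ne j.\end{cases} \label{orth}
\end{equation}
Moreover $\mathcal W=[W_1,\dots,W_k]$.
\end{proposition}

\begin{proof}
The first assertions and the case $i=j$ are immediate. For $i<j$ and $|z|=1$,
\[
W_i^{\dagger}W_j=V_i^{\dagger}\Phi_i\cdots\Phi_{j-1}V_j=z\,V_i^{\dagger}\Phi_{i+1}\cdots\Phi_{j-1}V_j .
\]
This polynomial has no constant term, so its mean is zero. Finally $\Theta_{j-1}=I+(z-1)\sum_{i<j}\Theta_{i-1}P_i$, whence $W_j+(1-z)\sum_{i<j}W_iV_i^{\dagger}V_j=V_j$. These are the block columns of (\ref{Wres}).
\end{proof}

The extended space $\mathcal H$ consists of the polynomials of degree at most $k$ with coefficients in $H_0$. Listing the coefficients identifies it with $H_0^{k+1}$. By Parseval's identity, its norm is that of $L^2(d\phi/2\pi)$. Pointwise multiplication by $A$ is the operator
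\begin{equation}
\mathcal A=A\oplus\dots\oplus A\qquad(k+1\text{ copies}).
\end{equation}
We regard $W_j$ as a map $\mathbb R^{d_j}\to\mathcal H$. By (\ref{orth}), $\mathcal W$ is an isometry into $\mathcal H$.

\begin{remark}
With $S=(I+U)^{-1}U$, the coefficients of $\mathcal W$ are $\mathcal V(I-S)S^m$, $m\ge0$. The matrix $S$, and the isometry obtained by stacking $S$ and $\mathcal V(I-S)$, are due to Paige \cite{P09,P10}. Thus $\mathcal W$ is his augmentation repeated until nothing is left of $S$. It is also the functional model of the contraction $S$ \cite{SNF}, and $\Theta_j$ is a Blaschke--Potapov product \cite{Pot}. The sharp constant will come from the way these factors act on $A$, which is the content of Lemma \ref{lStep}.
\end{remark}

\section{Basis for a conservative extension}

Throughout this section (\ref{rec}) is an arbitrary recurrence with defect $\eta$, and
\begin{equation}
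\delta=(2k-2+\sqrt k)\,\eta,\qquad\Sigma=\bigcup_{\lambda\in\spec A}[\lambda-\delta,\lambda+\delta].
\end{equation}
We do not assume that $\eta$ is small.

\subsection{The extension theorem}

\begin{theorem}\label{tMain}
There is a real symmetric operator $E$ on $\mathcal H$ with $\|E\|\le\delta$ such that $\hat A=\mathcal A+E$ satisfies
\begin{equation}
\hat AW_j=W_{j-1}B_{j-1}^{\dagger}+W_jM_j+W_{j+1}B_j,\qquad1\le j\le k. \label{exact}
\end{equation}
Hence the $W_j$ form a conservative recurrence for $\hat A$ with output $T_k$, and $\spec\hat A\subset\Sigma$. The starting block is $V_1\oplus0\oplus\dots\oplus0$, and $V_j$ is the sum of the $k+1$ components of $W_j$.
\end{theorem}

The next theorem, proved in Section 6, shows that $\delta$ cannot be improved to leading order.

\begin{theorem}\label{tSharp}
For every even $k\ge2$ and every $\eta>0$ there is a single-vector recurrence of length $k$ and defect $\eta$, for a $2\times2$ matrix with spectrum $\{-1,1\}$, such that
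\begin{equation}
\max\spec T_k\ge1+\big(2k-2\sqrt{2k}-1\big)\eta . \label{lower}
\end{equation}
Every symmetric matrix having $T_k$ as a compression therefore has an eigenvalue at least this large.
\end{theorem}

\subsection{Spectral consequences}

Statements about the exact method now carry over to the computed one.

\begin{corollary}\label{cRitz}
\begin{enumerate}
\item All Ritz values lie in $[\min\spec A-\delta,\ \max\spec A+\delta]$.
\item If $T_ky=\theta y$, $\|y\|=1$, and $y_k$ is the last block of $y$, then
\[
\operatorname{dist}(\theta,\spec A)\le\|B_ky_k\|+\delta .
\]
\item A closed interval disjoint from $\Sigma$ contains at most $d_{k+1}$ Ritz values, counted with multiplicity.
\item Let $\mathbf e_1$ be the first block column of the identity. For any function $f$ defined on the convex hull of $\Sigma$,
\begin{multline*}
\|f(A)V_1-\mathcal Vf(T_k)\mathbf e_1\|\\
\le\sqrt{k+1}\,\Big(\|f(\hat A)W_1-\mathcal Wf(T_k)\mathbf e_1\|+\|f(\hat A)-f(\mathcal A)\|\Big).
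\end{multline*}
The first term on the right is the error of the exact method for $\hat A$.
\end{enumerate}
\end{corollary}

If only $T_k$ has to be reproduced, the extension can be made much smaller. This gives the model in the form used in \cite{G89}.

\begin{corollary}\label{cJacobi}
In the single-vector case, suppose $\beta_1,\dots,\beta_{k-1}>0$. Then $T_k$ is the leading block of a Jacobi matrix of order at most $\min(2k,k+n)$ whose spectrum lies in $\Sigma$.
\end{corollary}

\section{Scheme of the construction}

The extension is explicit and is obtained in three steps.

First, form the polynomials $W_j$ of (\ref{Wj}). The factor $\Phi_j$ moves the component along $V_j$ into the next copy of $H_0$ and leaves the orthogonal component in place. If the computed blocks are orthogonal, then $W_j=V_j$ and no hidden variable is excited. If the method returns to a direction it has already visited, the new vector is placed in a fresh copy of $H_0$.

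Second, form the residuals of the new vectors for the unperturbed operator $\mathcal A$,
\begin{equation}
G_j=\mathcal AW_j-W_{j-1}B_{j-1}^{\dagger}-W_jM_j-W_{j+1}B_j,\qquad\mathcal G=[G_1,\dots,G_k]. \label{G}
\end{equation}
By (\ref{orth}), the matrix $\mathcal W^{\dagger}\mathcal G=\mathcal W^{\dagger}\mathcal A\mathcal W-T_k$ is symmetric.

Third, use Krein's theorem (Theorem \ref{tKrein}) to find a symmetric $E$ with $E\mathcal W=-\mathcal G$ and $\|E\|=\|\mathcal G\|$. Then (\ref{exact}) holds. \emph{Theorem \ref{tMain} is thus reduced to the estimate $\|\mathcal G\|\le\delta$}, which we prove in Section 7.

\section{Examples of conservative extensions}

We now estimate the defect of actual algorithms, in the usual normwise model of rounding errors.

\begin{condition}[rounding]\label{cRound}
There is a number $\epsilon>0$ with the following properties.
\begin{enumerate}
\item A computed product $XY$ has error at most $\epsilon\|X\|\|Y\|$. A computed sum $X+Y$ has error at most $\epsilon(\|X\|+\|Y\|)$. A computed quotient of scalars has relative error at most $\epsilon$.
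\item A computed QR factorization of a matrix with one or two block columns returns $Q$ with $\|Q^{\dagger}Q-I\|\le\epsilon$ and an upper triangular $R$. The product $QR$ reproduces each block column with relative error at most $\epsilon$.
\end{enumerate}
\end{condition}

In the absence of underflow and overflow this holds for floating point arithmetic with Householder QR, whatever the rank of the matrix factored \cite[Chapters 3 and 19]{Hi}. Here $\epsilon$ is the unit roundoff times a polynomial of low degree in $n$ and the block size. For one column, QR is just normalization. Below, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{The Lanczos and block Lanczos methods}

Start from an $n\times d$ block $Q_1$ with $\|Q_1^{\dagger}Q_1-I\|\le\epsilon$. Step $j$ computes
\begin{equation}
Y=AQ_j-Q_{j-1}B_{j-1}^{\dagger},\quad N=Q_j^{\dagger}Y,\quad Y'=Y-Q_jN,\quad M_j=\tfrac12(N+N^{\dagger}),
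\end{equation}
where $M_j$ is stored as a symmetric matrix. The step ends with one of two QR factorizations:
\begin{equation}
\text{(I)}\quad Y'=Q_{j+1}B_j,\qquad\qquad\text{(II)}\quad[Q_j,Y']=[Q',Q_{j+1}]\begin{bmatrix}R&R'\\0&B_j\end{bmatrix}.
\end{equation}
Method (I) is the plain block method. For $d=1$ it is the standard Lanczos algorithm. Method (II), which requires $n\ge2d$, is a form of the local reorthogonalization used in \cite{GLS}. Neither method refers to any block older than $Q_{j-1}$.

For method (II) put $\chi=1$. For method (I) assume that $B_1,\dots,B_{k-1}$ are invertible, and let $\chi$ be the maximum of $1$ and the numbers $\|B_j\|\|B_j^{-1}\|$, $j<k$. Note that $\chi=1$ when $d=1$.

\begin{theorem}\label{tFloat}
Assume Condition \ref{cRound} and $k\chi\epsilon\le c$. Then the matrices $V_j=Q_j(Q_j^{\dagger}Q_j)^{-1/2}$ satisfy $\|V_j-Q_j\|\le\epsilon$. With the computed $M_j$ and $B_j$ they form a recurrence of defect $\eta\le C\chi\epsilon\|A\|$. Hence the computed $T_k$ is the exact output for a matrix $\mathcal A+E$ with
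\[
\|E\|\le3Ck\chi\epsilon\|A\| .
\]
\end{theorem}

\begin{proof}
Scale so that $\|A\|=1$. The singular values of $Q_j$ lie within $\epsilon$ of $1$, which gives the first claim. Put $X_j=V_j^{\dagger}V_{j+1}$, and suppose inductively that $\|B_i\|\le2$ for $i<j$. Then $Y$, $N$ and $Y'$ in step $j$ are $O(1)$, and
\begin{gather*}
Y=AV_j-V_{j-1}B_{j-1}^{\dagger}+O(\epsilon),\qquad N=V_j^{\dagger}Y+O(\epsilon),\\
Y'=Y-V_jN+O(\epsilon),\qquad V_j^{\dagger}Y'=O(\epsilon).
\end{gather*}
We claim that
\begin{equation}
Y'=V_{j+1}B_j+O(\epsilon),\qquad X_jB_j=O(\epsilon),\qquad B_jX_j=O(\chi\epsilon), \label{loc}
\end{equation}
the last relation being needed only for $j<k$.

In method (I) the first relation follows from Condition \ref{cRound}. Multiplying it by $V_j^{\dagger}$ gives the second. The third follows from $B_jX_j=B_j(X_jB_j)B_j^{-1}$.

In method (II) the matrices $R$, $R'$, $B_j$ are $O(1)$, and
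\[
V_j=Q'R+O(\epsilon),\qquad Y'=Q'R'+V_{j+1}B_j+O(\epsilon).
\]
The first equation gives $X_j=O(\epsilon)$ and $R^{\dagger}R=I+O(\epsilon)$. Multiplying the second by $V_j^{\dagger}$ gives $R^{\dagger}R'=O(\epsilon)$, so $R'=O(\epsilon)$. This proves (\ref{loc}).

The constants in (\ref{loc}) rely only on the bound $\|B_{j-1}\|\le2$, so they do not grow with $j$. Next,
\[
N=V_j^{\dagger}AV_j-(B_{j-1}X_{j-1})^{\dagger}+O(\epsilon).
\]
Hence $N=M_j+O(\chi\epsilon)$, and therefore $F_j=O(\chi\epsilon)$. The first $j$ steps thus have defect at most $C\chi\epsilon$. Theorem \ref{tMain}, applied to these steps, gives $B_j=W_{j+1}^{\dagger}\hat AW_j$. So $\|B_j\|\le1+3jC\chi\epsilon\le2$ if $c$ is small enough, and the induction continues.
\end{proof}

\subsection{The conjugate gradient method}

Let $A$ be positive definite with condition number $\kappa$. Starting from $p_1=r_1$, the Hestenes--Stiefel algorithm updates its residuals and search directions by
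\begin{equation}
\gamma_j=\frac{r_j^{\dagger}r_j}{p_j^{\dagger}(Ap_j)},\qquad r_{j+1}=r_j-\gamma_jAp_j,\qquad p_{j+1}=r_{j+1}+\frac{r_{j+1}^{\dagger}r_{j+1}}{r_j^{\dagger}r_j}\,p_j. \label{cg}
\end{equation}
We assume that the computed $r_1,\dots,r_{k+1}$ and $p_1,\dots,p_k$ are nonzero.

\begin{theorem}\label{tCG}
Assume Condition \ref{cRound} and $k\epsilon\kappa^{3/2}\le c$. Then the norms of the computed $r_1,\dots,r_{k+1}$ are exactly the residual norms of the error-free algorithm for some positive definite matrix. Each eigenvalue $\hat\lambda$ of that matrix satisfies
\[
\big|\hat\lambda^{1/2}-\lambda^{1/2}\big|\le Ck\epsilon\kappa\|A\|^{1/2}\quad\text{for some }\lambda\in\spec A .
\]
In particular $\|r_{k+1}\|\le4\sqrt\kappa\,e^{-k/\sqrt\kappa}\,\|r_1\|$.
\end{theorem}

\begin{proof}
Scale so that $\|A\|=1$. Put $\rho_j=\|r_j\|$ and $\pi_j=\|A^{1/2}p_j\|$, so that $\|p_j\|\le\sqrt\kappa\,\pi_j$ and $\|Ap_j\|\le\pi_j$. Define
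\[
v_j=\frac{(-1)^{j-1}r_j}{\rho_j},\quad u_j=\frac{(-1)^{j-1}A^{1/2}p_j}{\pi_j},\quad g_j=\frac{\pi_j}{\rho_j},\quad h_j=g_j\frac{\rho_{j+1}}{\rho_j}.
\]
The computed product $Ap_j$ has error at most $\epsilon\|p_j\|$. Hence $\gamma_j=g_j^{-2}(1+O(\epsilon\kappa))$, and the two updates give
\begin{align*}
r_{j+1}&=r_j-g_j^{-2}Ap_j+O(\epsilon\rho_j+\epsilon\kappa g_j^{-2}\pi_j),\\
p_{j+1}&=r_{j+1}+\rho_{j+1}^2\rho_j^{-2}p_j+O(\epsilon\rho_{j+1}+\epsilon\rho_{j+1}^2\rho_j^{-2}\|p_j\|).
\end{align*}
Multiply the first line by $(-1)^{j-1}g_j/\rho_j$ and the second by $(-1)^jA^{1/2}/\rho_{j+1}$. We obtain
\begin{equation}
\begin{split}
A^{1/2}u_j&=g_jv_j+h_jv_{j+1}+O(\epsilon g_j+\epsilon\kappa),\\
A^{1/2}v_{j+1}&=h_ju_j+g_{j+1}u_{j+1}+O(\epsilon+\epsilon\sqrt\kappa\,h_j).
\end{split}\label{gk}
\end{equation}
Also $A^{1/2}v_1=g_1u_1$. Therefore the unit vectors $v_1\oplus0$, $0\oplus u_1$, $v_2\oplus0,\dots$ form a recurrence of length $2k$ for
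\[
J=\begin{bmatrix}0&A^{1/2}\\A^{1/2}&0\end{bmatrix},
\]
with zero diagonal and couplings $g_1,h_1,g_2,\dots,h_k$. Consecutive vectors are exactly orthogonal.

Each error in (\ref{gk}) is $O(\epsilon\kappa)$ provided the preceding coupling is at most $2$. As in the proof of Theorem \ref{tFloat}, Theorem \ref{tMain} then bounds the next coupling by $2$. By induction the defect is $O(\epsilon\kappa)$.

We obtain a symmetric $\hat J$ and orthonormal vectors $\hat v_j$, $\hat u_j$ for which the relations above hold with $\hat J$ in place of $A^{1/2}$ and without errors. The spectrum of $\hat J$ lies within $Ck\epsilon\kappa$ of that of $J$. For small $c$ this distance is at most $\frac13\kappa^{-1/2}$. So $\hat J^2$ is positive definite, with condition number $\hat\kappa\le4\kappa$. Put
\[
\hat r_j=(-1)^{j-1}\rho_j\hat v_j,\qquad\hat p_j=(-1)^{j-1}\pi_j\hat J^{-1}\hat u_j .
\]
Then $\|\hat r_j\|=\rho_j$, $\hat p_j^{\dagger}\hat J^2\hat p_j=\pi_j^2$ and $\hat p_1=\hat r_1$. Undoing the two multiplications shows that these vectors satisfy (\ref{cg}) exactly for $\hat J^2$. The last assertion follows from the classical bound \cite[Chapter 3]{G97}
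\[
\|\hat r_{k+1}\|\le2\sqrt{\hat\kappa}\,\Big(\frac{\sqrt{\hat\kappa}-1}{\sqrt{\hat\kappa}+1}\Big)^k\|\hat r_1\|
\]
and the inequality $(t-1)/(t+1)\le e^{-2/t}$ for $t\ge1$.
\end{proof}

\begin{remark}
Theorem \ref{tCG} concerns the recursively updated residuals. Their distance from the true residuals is a separate matter, treated in \cite[Chapter 7]{G97}. We do not claim that the powers of $\kappa$ here are optimal.
\end{remark}

\section{Drift and instability of the spectrum}

Both examples in this section use only errors allowed by Condition \ref{cRound}. They show what can be proved from that model. They do not assert that a particular rounding rule commits these errors.

\subsection{Linear drift for a single vector}

\begin{proof}[Proof of Theorem \ref{tSharp}]
Let $A$ exchange the coordinate vectors $e_1,e_2$ of $\mathbb R^2$, and let $v_1=e_1$. Run the standard algorithm with the product $Av_j$ replaced by $(1+\eta_j)Av_j$, where $\eta_j=(-1)^{j+1}\eta$. All other operations are exact.

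Then $v_j=s_je_1$ for odd $j$ and $v_j=s_je_2$ for even $j$, with signs $s_j$. The diagonal of $T_k$ vanishes and the defect is $\eta$. The signed couplings $c_j=s_js_{j+1}\beta_j$ obey $c_j=1+\eta_j-c_{j-1}$ with $c_0=0$. So $c_j=1+j\eta$ for odd $j$ and $c_j=-j\eta$ for even $j$, that is,
\[
\beta_j=1+j\eta\quad(j\text{ odd}),\qquad\beta_j=j\eta\quad(j\text{ even}).
\]
Let $m=\lceil\sqrt{k/2}\,\rceil$, so that $2m\le k$. Let $y$ be the unit vector whose last $2m$ entries are equal and whose other entries vanish. Then
\[
y^{\dagger}T_ky=\frac1m\sum_{j=k-2m+1}^{k-1}\beta_j=1+\frac{(2m-1)(k-m)}{m}\,\eta=1+\Big(2k-\frac km-2m+1\Big)\eta .
\]
Since $k/m\le\sqrt{2k}$ and $2m\le\sqrt{2k}+2$, we obtain (\ref{lower}).
\end{proof}

\subsection{Instability of the plain block method}

\begin{theorem}\label{tUnstable}
Let $0<\epsilon\le1/64$. Method (I) with $n=4$, $d=2$ and $\|A\|=1$ can produce, after a single rounding error, a matrix $T_2$ with an eigenvalue at least $1+\chi\epsilon/5$. There are such examples with $\chi=(\sigma^2+\epsilon^2)^{-1/2}$ for every $\sigma\in[8\epsilon,\sqrt\epsilon\,]$. In particular the eigenvalue can exceed $1.02$, however small $\epsilon$ is.
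\end{theorem}

\begin{proof}
Take
\[
A=\begin{bmatrix}0&1\\1&0\end{bmatrix}\oplus\begin{bmatrix}0&\sigma\\\sigma&1-\sigma^2\end{bmatrix},\qquad Q_1=[e_1,e_3].
\]
The eigenvalues of $A$ are $1,-1,1,-\sigma^2$. In the first step $Y=[e_2,\sigma e_4]$ and $N=0$. Let the subtraction return $Y'=[e_2,\sigma e_4+\epsilon e_1]$, and let all later operations be exact. With $\tau=(\sigma^2+\epsilon^2)^{1/2}$ and $s=\epsilon/\tau$ we get
\[
B_1=\operatorname{diag}(1,\tau),\qquad Q_2=[e_2,\ (\sigma e_4+\epsilon e_1)/\tau],\qquad s=\chi\epsilon .
\]
The second step gives
\[
N=\begin{bmatrix}0&s\\0&(1-s^2)(1-\sigma^2)\end{bmatrix}.
\]
For the unit vector $y=(\frac12,0,\frac12,\frac1{\sqrt2})$ we have
\[
y^{\dagger}T_2y=\frac12+\frac{(1-s^2)(1-\sigma^2)}2+\frac s{2\sqrt2}\ge1+\frac s{2\sqrt2}-\frac{s^2+\sigma^2}2 .
\]
Now $s\le1/8$ and $\sigma^2\le\epsilon=s\tau\le0.13\,s$. So the right side is at least $1+s/5$. For $\sigma=8\epsilon$ we have $s=1/\sqrt{65}$, and $s/5>0.02$.
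\end{proof}

Thus the plain block method admits no model whose radius tends to zero with $\epsilon$ uniformly in the data. By Theorem \ref{tFloat}, orthogonalization against a single block is enough to restore one.

\section{Proofs of the extension theorems}

\subsection{A one-step identity}

Fix $z$ with $|z|=1$, and introduce the \emph{links}
\begin{equation}
C_j=V_{j+1}B_jV_j^{\dagger},\qquad L_j=(z-1)C_j+(\bar z-1)C_j^{\dagger},\qquad C_0=L_0=0 .
\end{equation}
For a conservative recurrence, $\Theta_j$ multiplies the first $j$ blocks by $z$. Conjugation by it therefore changes only the link between blocks $j$ and $j+1$, and $\Theta_j^{\dagger}A\Theta_j=A+L_j$. The next lemma shows that this identity can be advanced by one step using local information alone.

\begin{lemma}\label{lStep}
For $1\le j\le k$,
\begin{equation}
\Phi_j^{\dagger}(A+L_{j-1})\Phi_j=A+L_j+D_j,\qquad\|D_j\|\le2\eta . \label{step}
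\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_j$, $P^{\perp}=I-P$ and $X=A+L_{j-1}$. Since $X$ is Hermitian and $\Phi_j=P^{\perp}+zP$,
\[
\Phi_j^{\dagger}X\Phi_j=X+2\Re\big[(z-1)P^{\perp}XP\big].
\]
Multiplying (\ref{rec}) by $P^{\perp}$ on the left and $V_j^{\dagger}$ on the right gives
\[
P^{\perp}AP=P^{\perp}(C_{j-1}^{\dagger}+C_j+F_jV_j^{\dagger}).
\]
We also have $P^{\perp}C_{j-1}=0$ and $C_{j-1}^{\dagger}P=C_{j-1}^{\dagger}$. Hence
\[
P^{\perp}XP=P^{\perp}(\bar zC_{j-1}^{\dagger}+C_j+F_jV_j^{\dagger}).
\]
Using $(z-1)\bar z=1-\bar z$ and $L_{j-1}=2\Re[(\bar z-1)C_{j-1}^{\dagger}]$, we find
\[
\Phi_j^{\dagger}X\Phi_j-A=2\Re\big[(\bar z-1)PC_{j-1}^{\dagger}+(z-1)P^{\perp}C_j+(z-1)P^{\perp}F_jV_j^{\dagger}\big].
\]
This is (\ref{step}) with
\[
D_j=2\Re\big[(z-1)(C_{j-1}P-PC_j)\big]+2\Re\big[(z-1)P^{\perp}F_jV_j^{\dagger}\big].
\]
Here $\|C_{j-1}P\|=\|B_{j-1}V_{j-1}^{\dagger}V_j\|$ and $\|PC_j\|=\|V_j^{\dagger}V_{j+1}B_j\|$. So the first term has norm at most four times the sum of these two numbers. If $Z=P^{\perp}ZP$, then $\|Z+Z^{\dagger}\|=\|Z\|$. So the second term has norm at most $2\|F_j\|$. By (\ref{defect}) the total is at most $2\eta$.
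\end{proof}

\subsection{The residual of the extended vectors}

\begin{proof}[Proof of Theorem \ref{tMain}]
For $|z|=1$ put $K_i=\Theta_iD_i\Theta_i^{\dagger}$, so that $\|K_i(z)\|\le2\eta$. Conjugating (\ref{step}) by $\Theta_j$ gives
\[
\Theta_{j-1}(A+L_{j-1})\Theta_{j-1}^{\dagger}=\Theta_j(A+L_j)\Theta_j^{\dagger}+K_j .
\]
These identities telescope, and
\begin{equation}
A=\Theta_{j-1}(A+L_{j-1})\Theta_{j-1}^{\dagger}+\sum_{i<j}K_i . \label{tele}
\end{equation}
We apply (\ref{tele}) to $W_j=\Theta_{j-1}V_j$. By (\ref{rec}),
\[
(A+L_{j-1})V_j=\bar zV_{j-1}B_{j-1}^{\dagger}+V_jM_j+V_{j+1}B_j+F_j+(z-1)C_{j-1}V_j .
\]
By (\ref{Wj}),
\[
\bar z\,\Theta_{j-1}V_{j-1}=W_{j-1},\qquad\Theta_{j-1}V_{j+1}=W_{j+1}-(z-1)\Theta_{j-1}P_jV_{j+1}.
\]
Therefore the residual (\ref{G}) is given on the unit circle by
\begin{gather}
G_j=\Theta_{j-1}\tilde F_j+\sum_{i<j}K_iW_j, \label{Gj}\\
\tilde F_j=F_j+(z-1)\big(C_{j-1}V_j-P_jV_{j+1}B_j\big).\nonumber
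\end{gather}
By (\ref{defect}), $\|\tilde F_j(z)\|\le\eta$.

For a unit vector $x=(x_1,\dots,x_k)$, summing (\ref{Gj}) gives
\[
\mathcal Gx=\sum_{j=1}^k\Theta_{j-1}\tilde F_jx_j+\sum_{i=1}^{k-1}K_i\sum_{j=i+1}^kW_jx_j .
\]
We take norms in $L^2(d\phi/2\pi)$. The first sum has norm at most $\eta\sum_j\|x_j\|\le\sqrt k\,\eta$. By (\ref{orth}), each function $\sum_{j>i}W_jx_j$ has norm at most $1$. So the second sum has norm at most $2(k-1)\eta$, and $\|\mathcal G\|\le\delta$.

By its definition (\ref{G}), $\mathcal G$ takes values in the real space $\mathcal H$, and $\mathcal W^{\dagger}\mathcal G$ is symmetric. Theorem \ref{tKrein} gives a real symmetric $E$ with $E\mathcal W=-\mathcal G$ and $\|E\|\le\delta$. This is (\ref{exact}). Since $\spec\mathcal A=\spec A$, the spectrum of $\hat A$ lies in $\Sigma$. The remaining assertions are contained in Proposition \ref{pW}.
\end{proof}

\subsection{The corollaries}

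\begin{proof}[Proof of Corollary \ref{cRitz}]
By (\ref{exact}), every $y$ satisfies
\begin{equation}
\hat A\mathcal Wy=\mathcal WT_ky+W_{k+1}B_ky_k . \label{compact}
\end{equation}
Hence $T_k=\mathcal W^{\dagger}\hat A\mathcal W$, which gives part 1. In part 2 the unit vector $\mathcal Wy$ satisfies $\|(\hat A-\theta)\mathcal Wy\|=\|B_ky_k\|$. So $\hat A$ has an eigenvalue within that distance of $\theta$.

Suppose $[t-r,t+r]$ contains more than $d_{k+1}$ Ritz values. The corresponding spectral subspace of $T_k$ then contains a unit vector $y$ with $B_ky_k=0$. By (\ref{compact}), $\|(\hat A-t)\mathcal Wy\|\le r$. So the interval meets $\spec\hat A\subset\Sigma$, which proves part 3.

Evaluation at $z=1$ is a map $\mathcal H\to H_0$ of norm $\sqrt{k+1}$. It sends $f(\mathcal A)W_1-\mathcal Wf(T_k)\mathbf e_1$ to $f(A)V_1-\mathcal Vf(T_k)\mathbf e_1$. Part 4 follows from the triangle inequality.
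\end{proof}

\begin{proof}[Proof of Corollary \ref{cJacobi}]
Let $\mu$ be the spectral measure of $\hat A$ for the vector $W_1$. It is supported in $\Sigma$, which is a union of at most $n$ disjoint closed intervals. By (\ref{exact}), the Jacobi matrix of $\mu$ has leading block $T_k$. That block depends only on the moments of $\mu$ of order at most $2k-1$. Proposition \ref{pMoments} gives a measure on $\Sigma$ with the same moments and at most $\min(2k,k+n)$ atoms. Its Jacobi matrix has the required properties.
\end{proof}

\appendix
\section{Appendix: Krein's Theorem and Canonical Representations}

We include short proofs of the two classical results used above.

\subsection{Krein's theorem}

The following is due to Krein \cite{Kr}. The formula in the proof is that of \cite{DKW}.

\begin{theorem}\label{tKrein}
Let $\mathcal W$ and $\mathcal G$ be real matrices of the same size, with $\mathcal W^{\dagger}\mathcal W=I$ and $\mathcal W^{\dagger}\mathcal G$ symmetric. Then there is a real symmetric $E$ with $E\mathcal W=-\mathcal G$ and $\|E\|=\|\mathcal G\|$.
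\end{theorem}

\begin{proof}
In a suitable orthonormal basis, $\mathcal W=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$ and $-\mathcal G=\left[\begin{smallmatrix}H\\Z\end{smallmatrix}\right]$ with $H$ symmetric. For $\gamma>\|\mathcal G\|$ put
\[
E_\gamma=\begin{bmatrix}H&Z^{\dagger}\\Z&-ZH(\gamma^2-H^2)^{-1}Z^{\dagger}\end{bmatrix}.
\]
The upper left block of $\gamma\pm E_\gamma$ is positive definite. For both signs its Schur complement is $\gamma\big(I-Z(\gamma^2-H^2)^{-1}Z^{\dagger}\big)$. This is non-negative because $Z^{\dagger}Z\le\gamma^2-H^2$. Hence $\|E_\gamma\|\le\gamma$. Take for $E$ a limit point of $E_\gamma$ as $\gamma$ decreases to $\|\mathcal G\|$.
\end{proof}

\subsection{Canonical representations of moments}

The next statement belongs to the theory of canonical representations \cite{KN}.

\begin{proposition}\label{pMoments}
Let $\mu$ be a probability measure on a union $\Sigma$ of at most $n$ disjoint compact intervals. Then some probability measure on $\Sigma$ with at most $\min(2k,k+n)$ points of support has the same moments of orders $0,\dots,2k-1$.
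\end{proposition}

\begin{proof}
Among the measures on $\Sigma$ with these moments, choose one that minimizes the moment of order $2k$. It exists by compactness, and by Carath\'eodory's theorem we may take it finitely supported. Let it have $q$ atoms in the interior of $\Sigma$ and $q'\le2n$ atoms at endpoints.

Consider the map from the weights and the interior positions to the moments of orders $0,\dots,2k$. A linear functional annihilating the range of its derivative is a polynomial of degree at most $2k$ with $q$ double zeros and $q'$ further zeros. If $2q+q'>2k$, this polynomial vanishes and the derivative is onto. We could then lower the last moment while keeping the others fixed, a contradiction. So $2q+q'\le2k$, and $q+q'\le\min(2k,k+n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen} Chen, T., \textsl{A simple stability analysis of the Lanczos algorithm in finite precision arithmetic}, preprint, 2026 (cited from memory).

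\bibitem{DKW} Davis, C., Kahan, W. M. and Weinberger, H. F., \textsl{Norm-preserving dilations and their applications to optimal error bounds}, SIAM J. Numer. Anal. 19 (1982), 445--469.

\bibitem{FS} Figotin, A. and Schenker, J. H., \textsl{Spectral theory of time dispersive and dissipative systems}, J. Stat. Phys. 118 (2005), 199--263.

\bibitem{G89} Greenbaum, A., \textsl{Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences}, Linear Algebra Appl. 113 (1989), 7--63.

\bibitem{G97} Greenbaum, A., \textsl{Iterative Methods for Solving Linear Systems}, SIAM, 1997.

\bibitem{GS} Greenbaum, A. and Strako\v{s}, Z., \textsl{Predicting the behavior of finite precision Lanczos and conjugate gradient computations}, SIAM J. Matrix Anal. Appl. 13 (1992), 121--137.

\bibitem{GLS} Grimes, R. G., Lewis, J. G. and Simon, H. D., \textsl{A shifted block Lanczos algorithm for solving sparse symmetric generalized eigenproblems}, SIAM J. Matrix Anal. Appl. 15 (1994), 228--272.

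\bibitem{Hi} Higham, N. J., \textsl{Accuracy and Stability of Numerical Algorithms}, Second Edition, SIAM, 2002.

\bibitem{Kr} Krein, M. G., \textsl{The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I}, Mat. Sbornik 20 (1947), 431--495.

\bibitem{KN} Krein, M. G. and Nudelman, A. A., \textsl{The Markov Moment Problem and Extremal Problems}, AMS, 1977.

\bibitem{MS} Meurant, G. and Strako\v{s}, Z., \textsl{The Lanczos and conjugate gradient algorithms in finite precision arithmetic}, Acta Numerica 15 (2006), 471--542.

\bibitem{P76} Paige, C. C., \textsl{Error analysis of the Lanczos algorithm for tridiagonalizing a symmetric matrix}, J. Inst. Math. Appl. 18 (1976), 341--349.

\bibitem{P80} Paige, C. C., \textsl{Accuracy and effectiveness of the Lanczos algorithm for the symmetric eigenproblem}, Linear Algebra Appl. 34 (1980), 235--258.

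\bibitem{P09} Paige, C. C., \textsl{A useful form of unitary matrix obtained from any sequence of unit 2-norm $n$-vectors}, SIAM J. Matrix Anal. Appl. 31 (2009), 565--583.

\bibitem{P10} Paige, C. C., \textsl{An augmented stability result for the Lanczos Hermitian matrix tridiagonalization process}, SIAM J. Matrix Anal. Appl. 31 (2010), 2347--2359.

\bibitem{Pot} Potapov, V. P., \textsl{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) 15 (1960), 131--243.

\bibitem{ST} \v{S}imonov\'a, D. and Tich\'y, P., \textsl{On finite precision block Lanczos computations}, preprint, 2025.

\bibitem{SNF} Sz.-Nagy, B. and Foias, C., \textsl{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\end{thebibliography}
\end{document}
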